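# Stability and constant $Q$-curvature metrics on singular complex projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metrics of constant $Q$-curvature that are conformal to the Fubini–Study metric on $\mathbb{CP}^2$ and singular at points and along algebraic curves. We prove that such a metric exists if and only if the singular data satisfy an algebraic stability condition, and that it is then unique up to scaling. For isolated conic points the condition is Troyanov's subcritical inequality, so the critical and supercritical cases have no solution. We also construct background metrics, arbitrarily close to the Fubini–Study metric, for which critical and supercritical conic solutions do exist.

## 1. Introduction

This paper concerns the role of stability in the constant $Q$-curvature problem on singular 4-manifolds. We recall the smooth problem and the conic problem, and then state our results.

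On a closed Riemannian 4-manifold $(M,g)$, the $Q$-curvature and the Paneitz operator are
$$Q_g=-\tfrac16\Delta R-\tfrac12|Ric|^2+\tfrac16R^2,\qquad P_gw=\Delta^2w-\operatorname{div}\big((\tfrac23Rg-2Ric)\nabla w\big).$$
They satisfy $P_gw+Q_g=e^{4w}Q_{e^{2w}g}$, and $k_g=\int_MQ_g\,dV_g$ is a conformal invariant. Chang and Yang [CY] found a conformal metric of constant $Q$-curvature when $P_g\ge0$, $\ker P_g=\mathbb R$ and $k_g<16\pi^2$. By Gursky [G], these hypotheses hold for every non-round class with nonnegative Yamabe constant and $k_g\ge0$. Vétois [V] proved uniqueness in non-round positive Einstein classes.

Now prescribe conic points $p_i$ at which the conformal factor behaves like $\operatorname{dist}(\cdot,p_i)^{2\beta_i}$, with $-1<\beta_1\le\beta_2\le\dots<0$. Following Troyanov [Tr], Fang and Ma [FM] call the data *subcritical* if
$$k_g+8\pi^2\sum_i\beta_i<16\pi^2(1+\beta_1).\tag{1.1}$$
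The data are *critical* if equality holds and *supercritical* if the inequality is reversed. Fang and Ma proved existence in the subcritical case when $P_g\geq0$ and $\ker P_g=\mathbb R$, and classified the solutions on the round sphere with two conic points. Spheres are also treated in [HLW] and [LLWY]. Supercritical existence results for positive indices are in [JSY].

On the 2-sphere with at least three such points, Troyanov's inequality is also necessary and the solution is unique [LT]. This is the simplest case of the correspondence between Kähler–Einstein metrics and stability [CDS, Ti]. The stated aim of [FM] is to find a stability condition of this kind in conformal geometry, and the critical case, the supercritical case and more general singular sets are proposed there for further study. We know of no earlier stability condition that characterizes existence on a 4-manifold that is not conformally flat, or for singularities that are not isolated. We give one on $\mathbb{CP}^2$.

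Let $g_0$ be the Fubini–Study metric with $Ric=6g_0$, and let $m$ be its volume measure normalized to have mass one. In homogeneous coordinates put
$$\varrho(x,y)=\frac{|x\wedge y|}{|x||y|}=\sin\operatorname{dist}(x,y).$$
Let $p_i$ be distinct points, and let $C_j=\{s_j=0\}$ be distinct irreducible curves of degrees $n_j$, with arbitrary singularities. Write $\|s_j\|=|s_j(x)|/|x|^{n_j}$. To a finite sum $D=\sum\beta_ip_i+\sum\gamma_jC_j$ with negative real coefficients we associate
$$g_D=e^{-\psi/2}g_0=\prod_i\varrho(\cdot,p_i)^{2\beta_i}\prod_j\|s_j\|^{2\gamma_j}\,g_0,\qquad \kappa=3+2\sum_i\beta_i+2\sum_j n_j\gamma_j.\tag{1.2}$$
**We always assume that $g_D$ has finite volume.** For isolated points this means $\beta_i>-1$.

Points and surfaces are the natural singular sets in this problem. Indeed, if $r$ is the distance to a subspace of codimension $l$ in $\mathbb R^4$, then $\Delta^2\log r=-2(l-2)(l-4)r^{-4}$.

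We shall see that the total $Q$-curvature of $g_D$ is $4\pi^2\kappa$, and that the constant $Q$-curvature equation for $e^{2w}g_D$ is
$$P_{g_0}w+8\kappa=8\kappa\,\frac{e^{4w-\psi}}{\int e^{4w-\psi}\,dm}.\tag{1.3}$$
A *constant $Q$-curvature metric representing $D$* is a metric $e^{2w}g_D$ for which $w\in H^2(\mathbb{CP}^2)$ is a weak solution of (1.3). For isolated points this is the notion used in [FM]. Along a curve, it excludes an additional layer of $Q$-curvature carried by the curve. Equation (1.3) is the Euler–Lagrange equation of
$$\mathrm{II}(w)=\mathcal E(w)+16\kappa\int w\,dm-4\kappa\log\int e^{4w-\psi}dm,\qquad \mathcal E(w)=\int wP_{g_0}w\,dm.$$

**Definition 1.1.** $D$ is *stable* if
$$\int_{\mathbb{CP}^2}\varrho(x,y)^{-\kappa}\,dV_{g_D}(x)<\infty\qquad\text{for every }y\in\mathbb{CP}^2.$$

Our main result is the following.

**Theorem 1.2.** *The following are equivalent.*

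1. *There is a constant $Q$-curvature metric representing $D$.*
2. *$D$ is stable.*
3. *$\mathrm{II}\ge\varepsilon\mathcal E-C$ on $H^2$ for some $\varepsilon,C>0$.*

*In this case the metric is unique up to scaling and minimizes $\mathrm{II}$. The function $w$ is Hölder continuous, and it is smooth away from the support of $D$.*

For isolated singularities this gives a four-dimensional Luo–Tian theorem on a background with nonzero Weyl curvature.

**Corollary 1.3.** *Let $D=\sum\beta_ip_i$ with $-1<\beta_1\le\beta_2\le\dots<0$. A constant $Q$-curvature metric representing $D$ exists if and only if $D$ is subcritical, that is,*
$$|\beta_1|<\tfrac12+\sum_{i\ge2}|\beta_i|.$$
*It is unique up to scaling.*

In general, stability is a condition on valuations, like the Fujita–Li criterion for K-stability [F, Li]. Let $E$ be a prime divisor on an iterated blow-up of $\mathbb{CP}^2$, with log discrepancy $A(E)$, and let $\mathfrak m_y$ be the maximal ideal of a point $y$. Put
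$$A_D(E)=A(E)+2\sum_i\beta_i\operatorname{ord}_E\mathfrak m_{p_i}+2\sum_j\gamma_j\operatorname{ord}_Es_j.$$

**Corollary 1.4.** *A constant $Q$-curvature metric representing $D$ exists if and only if*
$$A_D(E)>\tfrac\kappa2\operatorname{ord}_E\mathfrak m_y$$
*for every point $y$ and every $E$ contracted to $y$. For example, let $D=\gamma C$ with $C$ an irreducible cubic.*

- *If $C$ is smooth or nodal, the metric exists in the whole finite-volume range $-\frac12<\gamma<0$.*
- *If $C$ is cuspidal, the finite-volume range is $-\frac5{12}<\gamma<0$, and the metric exists exactly when $\gamma>-\frac13$.*

Thus solvability is invariant under $PGL(3,\mathbb C)$, although equation (1.3) is not.

One might expect Corollary 1.3 to persist for nearby conformal classes. Our second theorem shows that it does not.

**Theorem 1.5.** *Every $C^\infty$ neighborhood of $g_0$ contains a metric $g$ with the following property. Let $\beta_c=k_g/8\pi^2-2$, the index at which a single conic point is critical. There are a point $p$ and a number $\eta>0$ such that, whenever $|\beta-\beta_c|<\eta$, there is a metric conformal to $g$ with constant $Q$-curvature and a single conic point, at $p$, of index $\beta$.*

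These data are supercritical for $\beta<\beta_c$. So (1.1) is not necessary for existence in general, even on backgrounds of positive Ricci curvature with $0<k_g<16\pi^2$.

We now describe the proofs and the ideas they borrow. The Green's function of $P_{g_0}$ is a multiple of $\log\varrho$, a kernel studied in pluripotential theory in [AAZ]. The function $\log|x\wedge y|$ is plurisubharmonic in both variables jointly. We combine this with Hörmander's estimate to show that every solution of (1.3) is a nondegenerate local minimum of $\mathrm{II}$. Sharp Poincaré inequalities play a similar role in the uniqueness theorems of Berndtsson [Bn] and Gursky–Streets [GS]. Uniqueness then follows from the backward continuity method of Bando–Mabuchi [BM]. A constrained minimization shows that the local minimum is global, and this forces stability. The converse uses an entropy argument familiar from Kähler geometry [Be].

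Theorem 1.5 is proved by an energy comparison of the kind used for mean field equations on surfaces [DJLW, CCL]. The leading coefficient in the comparison vanishes at $g_0$, and we show that its first variation does not.

The paper is organized as follows. Section 2 treats the Green's function and the function spaces. Section 3 proves the Poincaré inequality, Section 4 proves uniqueness, and Section 5 proves a Moser–Trudinger–Adams inequality. Theorem 1.2 and its corollaries are proved in Section 6, and Theorem 1.5 in Section 7. A curvature computation is left to the Appendix.

## 2. Green's function and function spaces

In Sections 2–6 we write $P=P_{g_0}$, and all integrals are taken with respect to $m$. We have $\operatorname{Vol}(g_0)=\pi^2/2$, $Q_{g_0}=24$ and $P=\Delta^2-4\Delta$.

Let $\omega=i\partial\bar\partial\log|x|^2$, so that $\Delta=4\operatorname{tr}_\omega i\partial\bar\partial$. We identify a form $\theta=i\sum\theta_{a\bar b}dz^a\wedge d\bar z^b$ with the Hermitian form $\theta(X)=\sum\theta_{a\bar b}X^a\bar X^b$. Norms without a subscript refer to $\omega$. Put
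$$K(x,y)=\log\varrho(x,y)^2,\qquad K\nu(x)=\int K(x,y)\nu(y)\,dm(y),\qquad I(h)=-\iint K(x,y)h(x)\overline{h(y)}.$$

**Lemma 2.1.** *For $\nu\in L^1$ we have $P(K\nu)=32(\int\nu-\nu)$. If $q>1$ and $h\in L^q$ is complex valued with $\int h=0$, then*
$$\Big|\int\phi h\Big|^2\le\tfrac1{32}\,\mathcal E(\phi)\,I(h)\qquad\text{for all }\phi\in H^2.\tag{2.1}$$

*Proof.* For functions of $\tau=\varrho(\cdot,y)^2$,
$$\Delta f=4\tau(1-\tau)f''+4(2-3\tau)f',\qquad dm=2\tau\,d\tau.\tag{2.2}$$
Hence $\Delta\log\tau=4/\tau-8$, and $(\Delta-4)\tau^{-1}=0$ away from $y$. Since $\tau^{-1}\sim\operatorname{dist}^{-2}$, the distribution $PK(\cdot,y)-32$ is a multiple of the Dirac mass at $y$. Testing against $1$ determines the multiple and proves the first claim.

It follows that $\int\phi h=-\frac1{32}\int\phi\,P(Kh)$ and $\int\overline{Kh}\,P(Kh)=32I(h)$. So (2.1) is the Cauchy–Schwarz inequality for $\mathcal E$. ∎

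Away from $C_j$ we have $\Delta\log\|s_j\|^2=-8n_j$, and hence $P\log\|s_j\|^2=32n_j$. Thus $P\psi=32(3-\kappa)$ away from the support of $D$. There we obtain
$$e^{4w-\psi}Q_{e^{2w}g_D}=Pw+8\kappa,$$
which leads to (1.3).

Next we compute the Levi form of $K$ on the product. Off the diagonal, let
$$H=\omega_x+\omega_y+i\partial\bar\partial K=i\partial\bar\partial\log|x\wedge y|^2.$$
Represent $x\neq y$ by unit vectors, and tangent vectors of type $(1,0)$ by $X\in x^\perp$ and $Y\in y^\perp$. Let $n$ be a unit vector orthogonal to $x$ and $y$.

**Lemma 2.2.** *With $a=\langle X,n\rangle$ and $b=\langle Y,n\rangle$,*
$$H(X,Y)=\frac{|ay-bx|^2}{|x\wedge y|^2}\ge|a|^2.$$
*For fixed $x$ and $X$, we have $\int|a|^2dm(y)=\frac12|X|^2$.*

*Proof.* The form $H$ is the pullback of the Fubini–Study form of $\mathbb P(\Lambda^2\mathbb C^3)$ under $(x,y)\mapsto[x\wedge y]$. The derivative of $x\wedge y$ is $X\wedge y+x\wedge Y$. Its component orthogonal to $x\wedge y$ is $n\wedge(ay-bx)$, which gives the formula. The inequality holds because $|ay-bx|\ge|(ay-bx)\wedge x|=|a||x\wedge y|$. Finally, $[n]$ is uniformly distributed in $\mathbb P(x^\perp)$ when $y$ has law $m$. ∎

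We shall use only two properties of $\psi$. Call $(\psi,\kappa)$ *admissible* if $\psi$ is quasi-plurisubharmonic and
$$(3-\kappa)\omega+i\partial\bar\partial\psi\ge0,\qquad e^{-\psi}\in L^1.$$
The pair (1.2) is admissible, by Lemma 2.2 and the Poincaré–Lelong formula. We prove the equivalence and the uniqueness in Theorem 1.2 for every admissible pair, with $dV_{g_D}$ replaced by $e^{-\psi}dm$ in Definition 1.1.

We need two published results on quasi-plurisubharmonic functions $\varphi$ on $\mathbb{CP}^2$.

- **Openness** [FJ]. If $e^{-\varphi}\in L^1$, then $e^{-q\varphi}\in L^1$ for some $q>1$.
- **Semicontinuity** [DK, Theorem 0.2]. Suppose $\varphi_j\to\varphi$ in $L^1$, $i\partial\bar\partial\varphi_j\ge-C\omega$, and $e^{-q\varphi}\in L^1$. Then $e^{-q'\varphi_j}\to e^{-q'\varphi}$ in $L^1$ for $0<q'<q$.

Let $\mathcal H=\{w\in H^2:\int w=0\}$, with Hilbert norm $\mathcal E^{1/2}$. Put
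$$Z(w)=\log\int e^{4w-\psi},\qquad \mathrm{II}_\lambda=\mathcal E-4\lambda Z,$$
so that $\mathrm{II}=\mathrm{II}_\kappa$ on $\mathcal H$.

By Adams' inequality [A, CY], the map $w\mapsto e^{4w}$ is smooth from $\mathcal H$ to $L^r$ for each $r<\infty$, and it takes weakly convergent sequences to strongly convergent ones. By openness, $e^{-\psi}\in L^q$ for some $q>1$. Therefore $Z$ is smooth and weakly sequentially continuous, $\nabla Z$ is a compact map, and $\nabla^2Z(w)$ is a compact operator.

The critical points of $\mathrm{II}_\lambda$ are the solutions of
$$w=2\lambda\nabla Z(w),\qquad\text{that is,}\qquad Pw=8\lambda(\rho_w-1),\quad\rho_w=e^{4w-\psi-Z(w)}.\tag{2.3}$$
Since $\rho_w\in L^{q'}$ for some $q'>1$, solutions lie in $W^{4,q'}$. They are therefore Hölder continuous, and smooth wherever $\psi$ is smooth.

## 3. A Poincaré inequality for the Paneitz operator

In this section we prove that every solution of (2.3) with $\lambda\le\kappa$ is a nondegenerate local minimum.

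We use Hörmander's estimate in the following form. If $\varphi$ is smooth and $\Theta=3\omega+i\partial\bar\partial\varphi>0$, then
$$\min_c\int|\phi-c|^2e^{-\varphi}\le\int|\bar\partial\phi|^2_\Theta\,e^{-\varphi}\qquad\text{for all }\phi\in C^\infty.\tag{3.1}$$
This is the $L^2$ estimate [De, Ch. VIII, §6] for $(2,1)$-forms with values in the anticanonical bundle. The volume form $e^{-\varphi}dm$ defines a metric on that bundle with curvature $\Theta$, and the solutions of $\bar\partial u=\bar\partial\phi$ are the functions $\phi-c$.

The next lemma bounds the right side of (3.1) by the Paneitz energy.

**Lemma 3.1.** *Let $\nu\ge c_0>0$ be a smooth function, and put*
$$\theta=\Big(\int\nu\Big)\omega+i\partial\bar\partial K\nu,\qquad t_\nu(x)=\int\varrho(x,y)^{-2}\nu(y)\,dm(y).$$
*Then $\theta>0$, and every smooth real function $\phi$ satisfies*
$$\int|\bar\partial\phi|_\theta^2\,\nu+\frac{c_0^2}4\int\frac{|\bar\partial\phi|^2}{t_\nu^2}\le\frac1{32}\mathcal E(\phi).\tag{3.2}$$

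*Proof.* The first and second derivatives of $K$ are $O(\varrho^{-1})$ and $O(\varrho^{-2})$, and the diagonal has real codimension four. So these derivatives are integrable and agree with the distributional ones. In particular,
$$\theta_x(X)=\int H_{(x,y)}(X,0)\,\nu(y)\,dm(y).$$
Lemma 2.2 gives $\theta\ge\frac12c_0\omega$ and $\operatorname{tr}_\omega\theta=t_\nu$.

Assume that $\phi$ is not constant. Let $X$ be the $(1,0)$ vector field that is $\theta$-dual to $\bar\partial\phi$, so that $X\phi=\theta(X)=|\bar\partial\phi|_\theta^2$. Put
$$A=\int\theta(X)\,\nu,\qquad B=\frac12\iint H\big(X(x),X(y)\big)\,\nu(x)\nu(y).$$
Define a smooth function $h$ by requiring $\int fh=-\int(Xf)\,\nu$ for all smooth $f$. Then $\int h=0$ and $\int\phi h=-A$.

We integrate by parts once in each variable:
$$I(h)=-\iint X_x\overline{X}_yK(x,y)\,\nu(x)\nu(y).$$
On the other hand,
$$H\big(X(x),X(y)\big)=H\big(X(x),0\big)+H\big(0,X(y)\big)+2\operatorname{Re}X_x\overline X_yK.$$
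Integrating this identity gives $2B=2A-2I(h)$, that is, $I(h)=A-B$. Now (2.1) yields $A^2\le\frac1{32}\mathcal E(\phi)(A-B)$. Hence $A>B$ and
$$\frac1{32}\mathcal E(\phi)\ge\frac{A^2}{A-B}\ge A+B.$$
Finally, Lemma 2.2 and $\nu\ge c_0$ give $B\ge\frac14c_0^2\int|X|^2$, while $|\bar\partial\phi|\le t_\nu|X|$. ∎

**Proposition 3.2.** *Let $(\psi,\kappa)$ be admissible, let $0\le\lambda\le\kappa$, and let $w$ solve (2.3). Then the operator $\mathcal A=\mathrm{Id}-2\lambda\nabla^2Z(w)$ on $\mathcal H$ is positive definite and invertible.*

*Proof.* We may assume $\lambda>0$. Put $\mu=\lambda\rho_w$, so that $\int\mu=\lambda$. Then
$$\langle\mathcal A\phi,\phi\rangle=\mathcal E(\phi)-32\,V_\mu(\phi),\qquad V_\mu(\phi)=\frac1{2\lambda}\iint\big(\phi(x)-\phi(y)\big)^2\mu(x)\mu(y).$$
By Lemma 2.1, $4w+K\mu$ is constant. Thus
$$\mu=e^{-\varphi},\qquad\varphi=K\mu+\psi+\text{const}.$$
The function $\varphi$ is bounded above, so $\mu\ge c_0>0$.

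We regularize by averaging over the unitary group. Let $\chi_j\ge0$ be a smooth approximate identity on $U(3)$, and for $f\in L^1$ set $f_j(x)=\int f(gx)\chi_j(g)\,dg$. Then $f_j$ is smooth and $f_j\to f$ in $L^1$. Since $\varrho$ and $\omega$ are invariant,
$$\varphi_j=K\mu_j+\psi_j+\text{const},\qquad t_{\mu_j}=(t_\mu)_j,\qquad\mu_j\ge c_0,\qquad\int\mu_j=\lambda.$$
Moreover $(3-\lambda)\omega+i\partial\bar\partial\psi_j\ge0$, because $\lambda\le\kappa$. Therefore
$$3\omega+i\partial\bar\partial\varphi_j\ge\theta_j:=\lambda\omega+i\partial\bar\partial K\mu_j>0.$$
Jensen's inequality gives $e^{-\varphi_j}\le\mu_j$. In particular $\int e^{-\varphi_j}\le\lambda$.

For smooth real $\phi$, (3.1) and (3.2) now give
$$\begin{aligned}\frac1{2\lambda}\iint\big(\phi(x)-\phi(y)\big)^2e^{-\varphi_j(x)-\varphi_j(y)}&\le\min_c\int(\phi-c)^2e^{-\varphi_j}\\&\le\int|\bar\partial\phi|^2_{\theta_j}\,\mu_j\le\frac{\mathcal E(\phi)}{32}-\frac{c_0^2}4\int\frac{|\bar\partial\phi|^2}{t_{\mu_j}^2}.\end{aligned}$$
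Pass to a subsequence along which $\varphi_j\to\varphi$ and $t_{\mu_j}\to t_\mu$ almost everywhere. By Fatou's lemma,
$$\mathcal E(\phi)-32V_\mu(\phi)\ge8c_0^2\int\frac{|\bar\partial\phi|^2}{t_\mu^2}.$$
The left side is continuous on $H^2$, since $\mu\in L^{q'}$ for some $q'>1$. By density and Fatou's lemma, the inequality holds for all $\phi\in\mathcal H$.

As $t_\mu$ is finite almost everywhere, $\langle\mathcal A\phi,\phi\rangle>0$ for $\phi\ne0$. Since $\mathcal A$ is the identity minus a compact operator, it is invertible. ∎

## 4. Uniqueness

In this section $(\psi,\kappa)$ is admissible and $\kappa>0$.

**Proposition 4.1.** *For each $\lambda\in[0,\kappa]$, equation (2.3) has at most one solution $w_\lambda\in\mathcal H$. If $w_{\lambda_0}$ exists, then $w_\lambda$ exists for all $\lambda\in[0,\lambda_0]$, and $\mathcal E(w_\lambda)\le\mathcal E(w_{\lambda_0})$.*

*Proof.* By Proposition 3.2 and the implicit function theorem, near each solution the solution set is a smooth graph over $\lambda$. Start from a solution at $\lambda_0>0$ and follow this graph as $\lambda$ decreases. Differentiating (2.3) gives $\mathcal A\dot w=w/\lambda$, so
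$$\frac d{d\lambda}\mathcal E(w)=\frac2\lambda\langle w,\mathcal A^{-1}w\rangle\ge0.$$
The branch is therefore bounded in $\mathcal H$. By (2.3) and the compactness of $\nabla Z$, it has a strong limit point at the left end of its interval of definition. This limit point is a solution, and the implicit function theorem applies there again. Hence the branch extends to $[0,\lambda_0]$.

At $\lambda=0$ the only solution is $w=0$. The set of parameters at which two branches agree is thus nonempty, open and closed in $[0,\lambda_0]$. So the branches coincide. ∎

**Proposition 4.2.** *If $w_\kappa$ exists, then it minimizes $\mathrm{II}_\kappa$ on $\mathcal H$.*

*Proof.* Fix $R>\mathcal E(w_\kappa)$. By weak lower semicontinuity, $\mathrm{II}_\kappa$ has a minimizer $v$ on the ball $\{\mathcal E\le R\}$. It satisfies
$$(1+\Lambda)v=2\kappa\nabla Z(v)$$
with a multiplier $\Lambda\ge0$, and $\Lambda=0$ unless $\mathcal E(v)=R$.

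Thus $v$ solves (2.3) with $\lambda=\kappa/(1+\Lambda)\le\kappa$. Proposition 4.1 gives $v=w_\lambda$ and $\mathcal E(v)\le\mathcal E(w_\kappa)<R$. Hence $\Lambda=0$ and $v=w_\kappa$. Since $R$ can be taken arbitrarily large, the proposition follows. ∎

## 5. A Moser–Trudinger–Adams inequality

In this section we relate lower bounds for $\mathrm{II}$ to the volume of small balls. Again $(\psi,\kappa)$ is admissible and $\kappa>0$.

**Proposition 5.1.** *If $(\psi,\kappa)$ is stable, then there are $\kappa'>\kappa$ and $C$ such that*
$$Z(w)\le\frac{\mathcal E(w)}{4\kappa'}+C\qquad\text{for all }w\in\mathcal H.$$

*Proof.* The functions $\varphi_y=\psi+\frac\kappa2K(\cdot,y)$ depend continuously on $y$ in $L^1$, and they satisfy $i\partial\bar\partial\varphi_y\ge-3\omega$. Stability says that $e^{-\varphi_y}\in L^1$ for every $y$. By openness, semicontinuity and the compactness of $\mathbb{CP}^2$, there is $q>1$ with $\sup_y\int e^{-q\varphi_y}<\infty$. As $\psi$ is bounded above, with $\kappa'=q\kappa$ we get
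$$M:=\sup_y\int\varrho(\cdot,y)^{-\kappa'}e^{-\psi}<\infty.$$

Let $w\in\mathcal H$, $\rho=\rho_w$ and $S=\int\rho\log(\rho e^\psi)$. Then $Z(w)=4\int w\rho-S$. For each $y$, Jensen's inequality for the probability measure $\rho\,dm$ gives
$$-\frac{\kappa'}2\int K(\cdot,y)\rho-S\le\log\int\varrho(\cdot,y)^{-\kappa'}e^{-\psi}\le\log M.$$
Integrate this against $\rho(y)\,dm(y)$. Since $K1$ is a negative constant, $I(\rho)\ge I(\rho-1)$, and we find
$$S\ge\frac{\kappa'}2I(\rho-1)-\log M.$$
On the other hand, (2.1) gives
$$4\int w\rho=4\int w(\rho-1)\le\Big(\frac{\mathcal E(w)I(\rho-1)}2\Big)^{1/2}\le\frac{\mathcal E(w)}{4\kappa'}+\frac{\kappa'}2I(\rho-1).$$
Subtracting the two estimates proves the proposition. ∎

**Lemma 5.2.** *If $\mathrm{II}_\kappa$ is bounded below, then for every $y$ there is a constant $C$ such that*
$$\int_{\{\varrho(\cdot,y)<r\}}e^{-\psi}\le Cr^\kappa\qquad(0<r<1).$$

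*Proof.* Let $\tau=\varrho(\cdot,y)^2$ and $f=\log(r^2+\tau)$. By (2.2),
$$\Delta f=\frac{4\tau+8r^2}{(r^2+\tau)^2}+O(1),\qquad\mathcal E(f)=64\log\frac1r+O(1),\qquad\int f=O(1).$$
For $w=-\frac\kappa4f$ we have $e^{4w}\ge(2r^2)^{-\kappa}$ on $\{\tau<r^2\}$. Therefore
$$-C\le\mathrm{II}(w)\le4\kappa^2\log\frac1r-8\kappa^2\log\frac1r-4\kappa\log\int_{\{\tau<r^2\}}e^{-\psi}+C',$$
which is the claim. ∎

## 6. Proof of Theorem 1.2

*Proof of Theorem 1.2.* Regularity was established in Section 2.

Suppose first that $\kappa\le0$. Stability is then automatic. The functional $Z$ is convex, and $Z\ge-C\mathcal E^{1/2}-C$ by Jensen's inequality. So $\mathrm{II}$ is strictly convex on $\mathcal H$ and satisfies (3), and all the assertions follow.

Now let $\kappa>0$. Uniqueness and minimality are Propositions 4.1 and 4.2. Proposition 5.1 gives (2)⇒(3), and direct minimization gives (3)⇒(1).

It remains to prove (1)⇒(2). Fix $y$, and for small $\varepsilon>0$ put
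$$\psi_\varepsilon=\psi+\varepsilon K(\cdot,y),\qquad\kappa_\varepsilon=\kappa-\varepsilon.$$
By openness and Hölder's inequality, $e^{-\psi_\varepsilon}\to e^{-\psi}$ in $L^{q'}$ for some $q'>1$. In particular, $(\psi_\varepsilon,\kappa_\varepsilon)$ is admissible.

Equation (2.3) depends smoothly on the parameters $(e^{-\psi},\lambda)\in L^{q'}\times\mathbb R$. By Proposition 3.2 and the implicit function theorem, the equation for $(\psi_\varepsilon,\kappa_\varepsilon)$ has a solution when $\varepsilon$ is small. By Proposition 4.2, the corresponding functional is bounded below. Lemma 5.2 then gives
$$r^{-2\varepsilon}\int_{\{\varrho(\cdot,y)<r\}}e^{-\psi}\le\int_{\{\varrho(\cdot,y)<r\}}e^{-\psi_\varepsilon}\le Cr^{\kappa-\varepsilon}.$$
So the ball of radius $r$ about $y$ has $e^{-\psi}dm$-measure at most $Cr^{\kappa+\varepsilon}$. Summing over dyadic annuli, we obtain $\int\varrho(\cdot,y)^{-\kappa}e^{-\psi}<\infty$. ∎

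*Proof of Corollary 1.3.* At $y=p_i$, the integral in Definition 1.1 converges exactly when $\kappa<4(1+\beta_i)$. At every other point it converges, since $\kappa<4$. We have $k_{g_0}=12\pi^2$ and $4\pi^2\kappa=k_{g_0}+8\pi^2\sum\beta_i$. So stability is exactly (1.1). ∎

*Proof of Corollary 1.4.* Pull the integral in Definition 1.1 back to an iterated blow-up on which $\mathfrak m_y$, the $\mathfrak m_{p_i}$ and the $s_j$ become principal, and on which their zeros and the exceptional curves have normal crossings. Locally, the integrand is comparable to a product of factors $|\zeta_E|^{2(a_E-1)}$. Here $\zeta_E$ is a coordinate defining $E$, and
$$a_E=A_D(E)-\tfrac\kappa2\operatorname{ord}_E\mathfrak m_y.$$
The integral is finite exactly when all $a_E>0$. For $E$ not contracted to $y$, this is the finite-volume assumption. Every $E$ occurs on some such blow-up, so the criterion follows.

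For a cubic, $\kappa/2=\frac32+3\gamma$. Points off $C$ impose no condition. At a smooth point or a node, one blow-up suffices. The condition is $2+2\gamma>\kappa/2$ or $2+4\gamma>\kappa/2$ respectively, and both hold for $\gamma>-\frac12$.

At a cusp, the three exceptional curves have
$$(A(E),\operatorname{ord}_Es,\operatorname{ord}_E\mathfrak m_y)=(2,2,1),\quad(3,3,1),\quad(5,6,2).$$
The last one is decisive. It gives $5+12\gamma>0$ for finite volume, and $5+12\gamma>3+6\gamma$ for stability. ∎

## 7. Radially symmetric solutions

In this section we prove Theorem 1.5, working with functions invariant under the stabilizer $U(2)$ of a point $p$.

Put $z=K(\cdot,p)\in(-\infty,0]$. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard orthonormal coframe of the unit sphere $S^3$, with $\sigma_3$ dual to the Hopf fibers. For a function $F(z)$ set
$$h=\frac{dz^2}{4F}+F\sigma_3^2+\sigma_1^2+\sigma_2^2.$$
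When $F=F_0=1-e^z$, the metric $e^zh$ is $g_0$. Fix $f\in C_c^\infty(-\infty,0)$ with $f\ge0$ and $f\not\equiv0$, and let
$$F=F_0+\varepsilon f,\qquad g_\varepsilon=e^zh.$$
Then $g_\varepsilon$ is a smooth metric on $\mathbb{CP}^2$. It equals $g_0$ near $p$, and it tends to $g_0$ in $C^\infty$ as $\varepsilon\to0$.

From now on $P$ and $Q$ refer to $h$, and primes denote $z$-derivatives. On invariant functions, $dV_h=\pi^2dz$. Put
$$B=\tfrac13F(4-F+F''),\qquad\xi=F'-F+1=\varepsilon(f'-f).$$
Outside the support of $f$ we have $B=F=F_0$. The Appendix gives
$$Pv=16\big(F(Fv')''-Bv'\big)',\tag{7.1}$$
$$Q-\tfrac14Pz=S'-\tfrac43(\xi'-2\xi)^2,\qquad S=\tfrac83(F\xi''-\xi)+\tfrac{16}3(F-1)\xi-4\xi^2.\tag{7.2}$$
By (7.1), $\int Pz\,dz=16$, and $Pz=32e^{2z}$ outside the support of $f$. Define
$$\delta=\frac16\int(\xi'-2\xi)^2dz,\qquad\alpha=\frac12-\delta.$$
Since $\xi$ is nonzero and compactly supported, $\delta$ is a positive multiple of $\varepsilon^2$. We take $\varepsilon>0$ so small that $\frac14<\alpha<\frac12$. By (7.2),
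$$k_{g_\varepsilon}=\pi^2\int\big(Q+\tfrac12Pz\big)dz=8\pi^2(1+\alpha),\qquad\text{so that}\qquad\beta_c=\alpha-1.$$

**Lemma 7.1.** *For small $\varepsilon>0$, there is a smooth invariant function $w$ on $\mathbb{CP}^2$ with $w(p)=0$ and $P(w-\frac\alpha2z)+Q=0$ away from $p$. Moreover,*
$$\mathcal V:=\int_{-\infty}^0e^{-2\alpha z}(e^{4w}-1)\,dz-\frac1{2\alpha}>0.$$

The number $\mathcal V$ is a renormalized volume of the $Q$-flat, asymptotically conical metric $e^{2w-\alpha z}h$.

*Proof.* By (7.2), the equation for $w$ reads
$$e^{2z}P_{g_\varepsilon}w=Pw=-S'+\tfrac43(\xi'-2\xi)^2-\tfrac\delta2Pz.$$
The right side has integral zero. After division by $e^{2z}$, it is smooth on $\mathbb{CP}^2$ and depends smoothly on $\varepsilon$. For small $\varepsilon$, the kernel of $P_{g_\varepsilon}$ consists of the constants. So $w$ exists, is invariant, and satisfies $w=\varepsilon w_1+O(\varepsilon^2)$ in every $C^l$ norm. By invariance and Taylor's formula at $p$,
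$$w=ae^z+O(e^{2z}),\qquad a=\varepsilon a_1+O(\varepsilon^2),$$
uniformly in $\varepsilon$, where $w_1=a_1e^z+O(e^{2z})$.

We compute $a_1$. Let $\xi_1=f'-f$ and $y=F_0w_1'+\frac16\xi_1$. Take the terms of first order in $\varepsilon$ in the equation for $w$, and integrate from $-\infty$. This gives
$$F_0y''-y=\tfrac13e^z\xi_1.$$
After multiplication by $e^{-z}$, it becomes
$$\big((e^{-z}-1)y'+e^{-z}y\big)'=\tfrac13\xi_1.$$
The expression in parentheses vanishes at $z=0$ and tends to $2a_1$ at $-\infty$. Hence
$$a_1=-\frac16\int\xi_1\,dz=\frac16\int f\,dz>0.$$
Finally, $e^{4w}-1\ge4w$ and $1-2\alpha=2\delta$. Therefore $\mathcal V\ge2a/\delta-C\ge c/\varepsilon-C$, with $c>0$ and $C$ independent of $\varepsilon$. ∎

Fix such an $\varepsilon$. Let $\mathcal X$ be the space of functions $\phi$ on $(-\infty,0]$ with $\phi(0)=0$ and $F\phi'\in H^1_0(-\infty,0)$. Write
$$\mathsf e(v)=\big((Fv')'\big)^2+Bv'^2.$$
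By Hardy's inequality, $\int\mathsf e(\phi)$ is the square of a Hilbert norm on $\mathcal X$, and it controls $\int\phi'^2$. By (7.1), $\mathcal X$ is the space of invariant $H^2$ functions modulo constants.

For $b$ near $\alpha$ and $v=bz+\phi$ with $\phi\in\mathcal X$, define
$$J_b(v)=\int_{-\infty}^0\Big[\mathsf e(v)+\mathbf 1_{z<s}(b^2-2bv')\Big]dz+2bv(s)-b^2s-\frac b2\log\int_{-\infty}^0e^{4v+4w-2\alpha z}dz.$$
Differentiation shows that this does not depend on $s\le0$. It is also unchanged when a constant is added to $v$.

Let $v$ be a critical point of $J_b$, and put $u=v+w-\frac\alpha2z$. Then
$$Pu+Q=Pv=16b\,\frac{e^{4u}}{\int e^{4u}dz}$$
holds weakly away from $p$, first for invariant test functions and then, by averaging, for all test functions. Thus
$$e^{2u}h=\varrho(\cdot,p)^{2\beta}e^{2(\phi+w)}g_\varepsilon,\qquad\beta=2b-\alpha-1,\tag{7.3}$$
is a conic metric of constant $Q$-curvature, with $\phi+w\in H^2$. The critical index $\beta_c$ corresponds to $b=\alpha$.

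For $b=\alpha$, put $U=v-\frac\alpha2z$. The functional becomes
$$\begin{aligned}J_\alpha(v)={}&\int_{-\infty}^0\Big[\big((Fv')'\big)^2+B(v'-\alpha\mathbf 1_{z<s})^2+\mathbf 1_{z<s}(B-1)(2\alpha v'-\alpha^2)\Big]dz\\&-\frac\alpha2\log\int_{-\infty}^0e^{4(U-U(s))+4w}dz.\end{aligned}\tag{7.4}$$
Let $J_\infty$ be the same expression on the whole line, with $F=B=1$ and $w=0$. It is defined when $v''$ and $v'-\alpha\mathbf 1_{z<0}$ lie in $L^2(\mathbb R)$. It is independent of $s$ and invariant under translations. Put $\Lambda=\inf J_\infty$.

**Lemma 7.2.** *The infimum $\Lambda$ is finite and attained. For every $\Lambda'<\Lambda$, the set $\{\phi\in\mathcal X:J_\alpha(\alpha z+\phi)\le\Lambda'\}$ is bounded.*

*Proof.* In (7.4), choose $s$ to be a maximum point of $U$, and put
$$N^2=\int\Big[\big((Fv')'\big)^2+(v'-\alpha\mathbf 1_{z<s})^2\Big]dz.$$
By the Cauchy–Schwarz inequality,
$$U(z)-U(s)\le\min\Big\{0,\ -\frac\alpha2|z-s|+N|z-s|^{1/2}\Big\}.\tag{7.5}$$
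So the last integral in (7.4) is at most $C(1+N^2)$. The first two terms of (7.4) contribute at least $cN^2-C$, by Hardy's inequality near $z=0$. The third term is $O(e^s(1+N))$. Hence $J_\alpha\ge c'N^2-C'$.

The same estimates hold for $J_\infty$. Translate a minimizing sequence of $J_\infty$ so that $s=0$, and normalize it by $v(0)=0$. A subsequence converges weakly in $H^2_{loc}$. The quadratic terms are lower semicontinuous, and (7.5) allows dominated convergence in the exponential term. So the limit attains $\Lambda$.

Now suppose that $J_\alpha(v_j)\le\Lambda'$. Then $N_j$ is bounded. Assume that $s_j\to-\infty$ along a subsequence, and apply the same argument to $v_j(\cdot+s_j)-v_j(s_j)$. After this translation, $F\to1$, $B\to1$ and $w\to0$ locally smoothly, and the third term of (7.4) tends to zero. We get $\liminf J_\alpha(v_j)\ge\Lambda$, a contradiction. So $s_j$ is bounded, and the functions $v_j-\alpha z$ are bounded in $\mathcal X$. ∎

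**Lemma 7.3.** $\inf J_\alpha<\Lambda$.

*Proof.* Let $v_*$ minimize $J_\infty$. Put $U_*=v_*-\frac\alpha2z$ and $Z_*=\int_{\mathbb R}e^{4U_*}$. The Euler–Lagrange equation is $v_*''''-v_*''=\alpha e^{4U_*}/Z_*$, so
$$-v_*''=\frac\alpha{2Z_*}\,e^{-|\cdot|}*e^{4U_*}.$$
By (7.5), the right side decays exponentially. Hence $U_*=-\frac\alpha2|z|+O(1)$. Since $2\alpha<1$, the same formula then gives $v_*''=O(e^{-2\alpha|z|})$.

Add a constant so that $v_*\to0$ at $+\infty$. Then $e^{4v_*}$, $v_*'$ and $v_*''$ are bounded on $\mathbb R$, and $|v_*'|+|v_*''|\le Ce^{-2\alpha z}$ for $z\ge0$.

Take $v(z)=v_*(z-s)$ and let $s\to-\infty$. The functions $F-1$, $F'$ and $B-1$ are $O(e^z)$. So the non-logarithmic terms of $J_\alpha(v)$ and $J_\infty(v)$ differ by at most
$$Ce^s+C\int_s^0e^ze^{-4\alpha(z-s)}dz+Ce^{4\alpha s}=O(e^s),$$
where we used $4\alpha>1$.

The volume integral in $J_\infty(v)$ equals $e^{-2\alpha s}Z_*$. The one in $J_\alpha(v)$ exceeds it by
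$$\int_{-\infty}^0e^{4v_*(z-s)}e^{-2\alpha z}(e^{4w}-1)\,dz-\int_0^\infty e^{4v_*(z-s)}e^{-2\alpha z}dz.$$
This tends to $\mathcal V$ by dominated convergence. Since $e^s=o(e^{2\alpha s})$, we conclude that
$$J_\alpha(v)=\Lambda-\frac{\alpha\mathcal V}{2Z_*}e^{2\alpha s}+o(e^{2\alpha s}).$$
The claim now follows from Lemma 7.1. ∎

*Proof of Theorem 1.5.* Take $g=g_\varepsilon$. By Lemma 7.3, we can choose $\phi_0\in\mathcal X$ and $\Lambda'$ with
$$J_\alpha(\alpha z+\phi_0)<\Lambda'<\Lambda.$$
By Lemma 7.2, there is $R>\|\phi_0\|$ such that $J_\alpha(\alpha z+\phi)>\Lambda'$ whenever $\|\phi\|=R$.

On the ball $\|\phi\|\le R$ we have $|\phi(z)|\le CR|z|^{1/2}$. Hence the functionals $\phi\mapsto J_b(bz+\phi)$ are weakly lower semicontinuous on this ball, and they converge uniformly on it as $b\to\alpha$. For $b$ close to $\alpha$, the minimum over the ball is therefore attained at an interior point. This point is critical, and (7.3) is the required metric. ∎

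## Appendix

*Proof of (7.1) and (7.2).* The Ricci tensor of $h$ is diagonal. Its eigenvalues are $-2F''$ in the $z$-direction, $2F-2F''$ along the Hopf fibers, and $4-2F$ with multiplicity two. Hence $R=8-2F-4F''$. On invariant functions, $\Delta v=4(Fv')'$.

In the $z$-direction, the tensor $\frac23Rh-2Ric$ has eigenvalue $\frac43(4-F+F'')$. This gives (7.1). The definition of $Q$ gives
$$Q=\tfrac83(FF''')'+\tfrac43(FF')'-\tfrac43F''^2+\tfrac{20}3FF''-\tfrac{32}3F''-\tfrac{16}3(1-F)^2.$$
With $\vartheta=F-1$, this can be rewritten as
$$Q=\Big(\tfrac83F\vartheta'''-\tfrac83\vartheta'+\tfrac{40}3\vartheta\vartheta'-4\vartheta'^2-8\vartheta^2\Big)'-\tfrac43(\vartheta''-3\vartheta'+2\vartheta)^2.$$
By (7.1),
$$-\tfrac14Pz=\Big(-\tfrac83F\vartheta''+\tfrac83\vartheta-\tfrac43\vartheta^2\Big)'.$$
Adding the last two identities and substituting $\vartheta'=\xi+\vartheta$ gives (7.2). ∎
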